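\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\usepackage{sectsty}\allsectionsfont{\sffamily}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sv}{\mathrm{v}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\volH}{\bm{\epsilon}_{\H}}
\newcommand{\result}[2]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{{\centering\textbf{#1}\par}\smallskip #2}}\par\medskip}
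\newcommand{\pf}{\noindent\underline{Proof:}\ }

\begin{document}
\title{\textsf{\bfseries Vacuum Developments of\\ Carrollian Stretched Horizons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct the vacuum spacetime around a Carrollian stretched horizon from its intrinsic sCarrollian data, allowing the surface to be timelike at some points and null at others. We first show that the spin-2 Einstein equation is the condition for radial translations to be Hamiltonian. The translation whose parameter is the stretching always meets this condition, and we integrate it for real-analytic data in any dimension $d\geq4$. If the surface is causal, satisfies the constraints and has no null generator, the result is a unique two-sided vacuum development. Near a point where the stretching vanishes to order $m$ along the generator, the metric is of class $C^{1,1/(m+1)}$, and this exponent is optimal. A violation of the spin-2 equation at such a point is the amplitude of a gravitational wave front emitted along the tangent light ray.

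The spin-2 equation is the first of an infinite tower of conditions, each of which gains one derivative. On any analytic surface that is not entirely null, the full tower is necessary and sufficient for a smooth development, and it forces the radial expansion to converge.
\end{abstract}

\hrule
\tableofcontents
\vspace{0.5cm}
\hrule

\section{Introduction}

The membrane paradigm replaces a black hole horizon by a nearby timelike surface that behaves as a fluid \cite{Damour,PriceThorne}. This fluid is now understood to be Carrollian \cite{DonnayMarteau,CFSS}. Using the rigging technique \cite{MarsSenovilla}, Freidel and Jai-akson \cite{FJ} defined a stretched Carrollian (sCarrollian) geometry that describes timelike, null and mixed surfaces with the same regular variables. They obtained four components of the Einstein equation as Noether constraints, and found the spin-2 component $G_{\la AB\ra}$ in the first radial derivative of the charges. They read these results as the holographic emergence of the Einstein equation from the surface. In this work, we determine when the surface does generate a spacetime, and we construct that spacetime.

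For surfaces of fixed causal type, much is known. Analytic data on a nowhere null surface can be developed by the Cauchy--Kovalevskaya theorem, and smooth data can be developed from a spacelike surface or from a pair of null surfaces \cite{FB,Rendall,FR}. Around a single null surface, Mars and S\'anchez-P\'erez \cite{MS1,MS2} solved the Einstein equation to infinite order in the transverse direction. Ruzziconi and Zwikel \cite{RZ} related the radial expansion there to $Lw_{1+\infty}$ charges under self-duality conditions. The null phase space is studied in \cite{CFL1,CFL2}, and the sCarrollian formalism is reviewed in \cite{CJ}. For surfaces of varying causal type, Mars \cite{Mars} identified the data and the constraints. We know of no existence theorem in the literature for a timelike surface that has null points. The difficulty is that the spin-2 equation evolves the data off the surface where it is timelike, and becomes a condition on the data where it is null.

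Our method borrows its central idea from complex analysis. Leray \cite{Leray}, and then G\aa rding, Kotake and Leray \cite{GKL}, uniformized the holomorphic Cauchy problem at characteristic points by moving the initial surface with a Hamilton--Jacobi equation. Choquet-Bruhat \cite{CB} extended this to nonlinear systems. The solutions so obtained are in general multivalued. We show that, for gravity, this motion is one of the symmetries of \cite{FJ}, and that for a causal surface it produces a single-valued real spacetime whose singularities can be described exactly. Vacuum metrics with singular null fronts have been constructed before from singular data \cite{OF,LR}. Here the data are analytic, and the front is created by the change of causal type.

\paragraph{Notations:} We follow \cite{FJ} and set $8\pi G=1$.
\begin{itemize}\itemsep0pt
\item Spacetime has dimension $d\geq4$ and indices $a,b,\dots$. The surface $\H$ is connected, with coordinates $y^i$. Horizontal indices are $A,B,\dots$.
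\item We write $E_{ab}:=G_{ab}+\Lambda g_{ab}$. \emph{Vacuum} means $E_{ab}=0$, for any fixed $\Lambda$.
\item \emph{Analytic} means real-analytic, and CK stands for Cauchy--Kovalevskaya. Spacetimes are understood as germs along $\H$, or at a point of $\H$.
\end{itemize}

\subsection{Summary of the results}

\paragraph{Spin-2 equation from symmetries:} Section \ref{sec:data} isolates a trace-free horizontal tensor $\mS_{ij}$, built from the data alone, which equals $G_{\la ij\ra}$ at null points. Section \ref{sec:sym} shows that the radial translation with parameter $R$ is Hamiltonian if and only if $R\,\mS_{ij}$ is divisible by the stretching $\rho$ (Result A). This gives the spin-2 equation with an arbitrary parameter. We also show that the radial derivatives of the tangential charges do not suffice to impose it.

\paragraph{Radial flow:} The choice $R=\rho$ defines a flow on phase space with no singularity at null points. In Section \ref{sec:flow} we integrate it and show that it solves all components of the Einstein equation (Result B).

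\paragraph{Spin-2 tower:} Section \ref{sec:tower} extends $\mS_{ij}$ to a tower $\mS^{(n)}_{ij}$. If $\rho\not\equiv0$, a smooth development exists if and only if an analytic one does, and if and only if every $\mS^{(n)}_{ij}$ is divisible by $\rho$ (Result C).

\paragraph{Development and wave front:} Our main result, in Section \ref{sec:dev}, needs none of these divisibility conditions. Every analytic causal stretched horizon that satisfies the constraints and has no null generator has a unique vacuum development. If the first $N\geq0$ conditions of the tower hold at a null point of contact order $m$, then near that point
\be
g\in C^{N+1,\frac1{m+1}}\cap W^{N+2,p},\qquad 1\leq p<1+\tfrac1m
\ee
(Result D). The metric is analytic away from the light rays tangent to $\H$. On these rays the curvature has a pole with coefficient $-\frac12\mS_{ij}$, which obeys a transport law (Result E). Section \ref{sec:ex} shows that the exponents are optimal and that the two hypotheses on $\rho$ cannot be dropped.

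\section{Einstein Equations on sCarrollian Data}\label{sec:data}

We first recall the sCarrollian variables, and then sort the Einstein equation according to its second radial derivatives.

\subsection{sCarrollian data and radial gauge}

Let $k_i$ be a nowhere vanishing 1-form on $\H$, the ruling, and let $h_{ij}$ be a symmetric tensor that is positive definite on the horizontal space $\ker k$. They determine the Carrollian vector $v^i$, the stretching $\rho$ and the dual metric $q^{ij}$ through
\be\label{sC}
v^ik_i=1,\qquad h_{ij}v^j=-2\rho k_i,\qquad q^{ij}k_j=0,\qquad h_{ij}q^{jl}=\delta_i^l-k_iv^l .
\ee
The horizontal metric is $q_{ij}=h_{ij}+2\rho k_ik_j$, and it is used to lower the indices of horizontal tensors. The surface is timelike where $\rho>0$ and null where $\rho=0$. We call it \emph{causal} if $\rho\geq0$, but we impose no sign until Section \ref{sec:dev}. The integral curves of $v$ are its \emph{generators}. For a symmetric tensor $U_{ij}$ we write
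\be
U_{vv}=U_{ij}v^iv^j,\qquad U_v{}^i=q^{ij}U_{jl}v^l,\qquad \tr U=q^{ij}U_{ij},
\ee
and $U_{\la ij\ra}$ denotes its horizontal trace-free part.

An sCarrollian connection $D_i$ is fixed by the free symmetric tensor \cite{Mars,FJ}
\be
Y_{ij}:=D_{(i}k_{j)} .
\ee
It contains the surface gravity $\kappa=-Y_{vv}$, the transverse expansion $\bar\theta=\tr Y$, the transverse shear $\bar\sigma_{ij}=Y_{\la ij\ra}$ and, through $Y_v{}^i$, the fluid momentum $\wp^i$. We call $(k,h,Y)$ the \emph{sCarrollian data}.

A metric $g$ induces these data if there is a null rigging vector $k^a$ along $\H$ such that $g_{ab}k^b$, $g_{ab}$ and $\frac12\Lie_kg_{ab}$ pull back to $k_i$, $h_{ij}$ and $Y_{ij}$. For smooth $g$, we extend $k^a=\pa_r$ along affinely parameterized null geodesics. Then $g(k,k)=0$ and $\pa_r\,g(k,\pa_i)=0$, so the metric takes the \emph{radial gauge}
\be\label{gauge}
g=2k_i(y)\,\rd y^i\rd r+\gamma_{ij}(r,y)\,\rd y^i\rd y^j,\qquad \gamma=h+2rY+r^2U+\cdots .
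\ee
On $\H=\{r=0\}$, \eqref{sC} says that $g^{ij}=q^{ij}$, $g^{ri}=v^i$ and $g^{rr}=2\rho$. The normal is $n_a=\pa_ar$, with $n^a=v^a+2\rho k^a$. The volume form is $\volH=-\iota_k\bm\epsilon$, and the expansion $\theta$ is defined by $\Lie_v\volH=\theta\volH$. A \emph{development} of the data is a vacuum metric of the form \eqref{gauge} that induces them.

The substitution $r\to r+f(y)$ preserves \eqref{gauge}. The graph $r=f(y)$ therefore carries the same ruling $k_i$, together with
\be\label{graph}
h_{ij}=\gamma_{ij}+2k_{(i}\pa_{j)}f,\qquad Y=\tfrac12\pa_r\gamma,\qquad U=\tfrac12\pa_r^2\gamma ,
\ee
where the right-hand sides are evaluated at $(f(y),y)$. The components $E^{ij}=E(\rd y^i,\rd y^j)$ are unchanged by this substitution.

\subsection{Constraints and the spin-2 tensor}

The tensor $U_{ij}$ is not part of the data. As shown in Appendix \ref{app:symbol}, it drops out of the \emph{constraints}
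\be
C_a:=E_{ab}n^b=0 ,
\ee
which for $d=4$ are the equations $G_{vn}$, $G_{An}$ and $G_{kn}$ of \cite{FJ}. It enters the remaining equations as
\be\label{EAB}
E^{ij}=\mA(U)^{ij}+B^{ij},
\ee
\be\label{A}
\mA(U)^{ij}:=-(\tr U)\,v^iv^j+2v^{(i}U_v{}^{j)}-\Big(U_{vv}-2\rho\tfrac{d-3}{d-2}\tr U\Big)q^{ij}-2\rho\,U^{\la ij\ra}.
\ee
Here $B^{ij}$ is the value of $E^{ij}$ at $r=0$ for the metric with $\gamma=h+2rY$. It is an analytic expression in the data, with at most two derivatives of $h$ and one derivative of $Y$. It has a unique decomposition
\be\label{Bdec}
B^{ij}=B_\parallel v^iv^j+2v^{(i}B_\perp^{j)}+B_0\,q^{ij}+\mS^{ij},
\ee
with $B_\perp$ horizontal and $\mS$ horizontal and trace-free. We call $\mS$ the \emph{spin-2 tensor}, and we set
\be\label{U}
\mU_{ij}:=\frac{B_\parallel}{d-2}\,q_{ij}-2k_{(i}B_{\perp j)}+\Big(B_0+2\rho\tfrac{d-3}{d-2}B_\parallel\Big)k_ik_j .
\ee
Substitution in \eqref{A} gives $\mA(\mU)+B=\mS$, and so $E^{ij}=\mA(U-\mU)^{ij}+\mS^{ij}$. Since the four terms of \eqref{A} are independent,
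\be\label{key}
\boxed{\ E^{ij}=0\quad\Longleftrightarrow\quad U=\mU+U_{\la\,\ra}\quad\text{and}\quad 2\rho\,U_{\la ij\ra}=\mS_{ij}.\ }
\ee
Both $\mU$ and $\mS$ are regular at $\rho=0$. The loss of rank of $\mA$ at null points is classical \cite{FR}.

Off shell we have $\mS_{ij}=G_{\la ij\ra}+2\rho U_{\la ij\ra}$. At a null point, $\mS$ is therefore the spin-2 component of the Einstein tensor. For $d=4$ it reads \cite{FJ}
\be\label{S4}
-\mS_{AB}=2\Lie_v\bar\sigma_{\la AB\ra}+(2\kappa-\theta)\bar\sigma_{AB}+\bar\theta\sigma_{AB}+2(\sD+\varphi+\wp)_{\la A}(\wp+\varphi)_{B\ra}\qquad(\rho=0),
\ee
where $\sigma_{AB}$ is the shear of $v$, $\varphi=-\Lie_vk$, and $\sD_A$ is the horizontal connection.

Finally, we recall how the constraints propagate. If $g$ is analytic and $E^{ij}=0$, the Bianchi identity $\nabla_aE^{ab}=0$ expresses $\pa_rE^{rb}$ linearly in terms of $E^{rc}$ and $\pa_iE^{ri}$. This is a homogeneous CK system for any value of $\rho$. Hence
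\be\label{bianchi}
E^{ij}=0\ \text{near }\H,\quad C_a=0\ \text{on }\H\qquad\Longrightarrow\qquad E_{ab}=0\ \text{near }\H .
\ee

\section{Spin-2 Equation from Symmetries}\label{sec:sym}

In \cite{FJ}, the spin-2 equation is inferred by requiring that the radial derivative of the tangential charges be a corner term. This tests $G_{\la AB\ra}$ only against the tensors $T\sigma^{AB}+\sD^{\la A}X^{B\ra}$, in combination with other components, and in general it is not enough. Consider, with planar cuts and $\Lambda=0$,
\be
g=2\rd\sv\,\rd r+\cos^2\!w\,\rd x_1^2+\cosh^2\!w\,\rd x_2^2,\qquad w=r+\sv .
\ee
The only nonzero Ricci components are $R^1{}_1=2+2\tan w\tanh w$ and $R^2{}_2=-2+2\tan w\tanh w$. The Noether constraints $G_{in}$ and $R_{kn}$ of \cite{FJ} thus vanish on every leaf, with all their radial derivatives, whereas $G^1{}_1-G^2{}_2=4$.

We obtain the missing equation from the radial translations $\xi=R(y)k$. By \eqref{graph} they act as
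\be\label{deltaR}
\delta_Rk_i=0,\qquad \delta_Rh_{ij}=2RY_{ij}+2k_{(i}\pa_{j)}R,\qquad \delta_RY_{ij}=RU_{ij}.
\ee
The first two rules are intrinsic and agree with \cite{FJ}. The third is not intrinsic, so we ask whether the symplectic structure can supply it.

We keep $k_i$ fixed and take variations of $(h,Y)$ with compact support. Let
\be
\Omega(\delta_1,\delta_2)=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1),
\ee
where $\Theta$ is the Einstein--Hilbert pre-symplectic potential on $\H$. It depends only on the data. It differs from the sCarrollian potential $\Theta^{\rm can}_\H$ by a total variation and a corner term \cite{FJ}, so both give the same $\Omega$. The candidate generator is the intrinsic quantity
\be
H_R:=-\int_\H R\,E_{kn}\,\volH .
\ee
For an arbitrary symmetric tensor $\dot Y$, let $\mathcal X=(\delta_Rh,\dot Y)$. We show in Appendix \ref{app:ham} that
\be\label{ham}
\Omega(\delta,\mathcal X)-\delta H_R=\frac12\int_\H\Big[\mA(\dot Y-R\,\mU)^{ij}+R\,\mS^{ij}\Big]\delta h_{ij}\,\volH .
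\ee
Since $\delta h_{ij}$ is arbitrary, the algebra that led to \eqref{key} gives our first result.

\result{A. Hamiltonian radial translations}{Let the data be smooth and let $R$ be smooth with compact support. There is a smooth $\dot Y$ such that $\Omega(\delta,\mathcal X)=\delta H_R$ for all $\delta$ if and only if
\be
R\,\mS_{ij}=2\rho\,\chi_{ij}
\ee
for some smooth horizontal trace-free tensor $\chi$. In that case $\dot Y=R\,\mU+\chi$. In particular, all radial translations of a null surface are Hamiltonian if and only if $G_{\la ij\ra}=0$.}

For embedded data, Hamilton's equations with $\dot Y=RU$ are the equations $RE^{ij}=0$. Together with the constraints, they account for every component of the Einstein equation. The degeneracy of $\Omega$ that underlies Result A is familiar from the Dirac analysis of null surfaces \cite{Torre}. What matters for us is that one parameter is admissible on \emph{every} surface, namely $R=\rho$, with $\chi=\frac12\mS$.

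\section{Radial Flow}\label{sec:flow}

We now integrate this symmetry. The unknowns are $h$, $Y$ and a height function $f$, all depending on $(t,y)$. The \emph{radial flow} is
\be\label{flow}
\boxed{\ \pa_th_{ij}=2\rho Y_{ij}+2k_{(i}\pa_{j)}\rho,\qquad \pa_tY_{ij}=\rho\,\mU_{ij}+\tfrac12\mS_{ij},\qquad \pa_tf=\rho,\ }
\ee
with $f(0,y)=0$. Here $\rho$, $\mU$ and $\mS$ are computed from $(k,h,Y)$ at the current value of $t$. The last equation is a Hamilton--Jacobi equation of the kind used by Leray. For the spheres of the Schwarzschild exterior, $t$ is twice the tortoise coordinate, up to a constant.

To a solution we associate
\be\label{Phi}
\Phi(t,y):=(f(t,y),y),\qquad \tilde\gamma_{ij}:=h_{ij}-2k_{(i}\pa_{j)}f .
\ee
The Jacobian of $\Phi$ is $\rho$, and \eqref{flow} gives
\be\label{dgamma}
\pa_t\tilde\gamma=2\rho\,Y .
\ee
Varying the inverse metric at fixed $k$ gives $2\pa_t\rho=-v^iv^j\pa_th_{ij}$ and $\pa_tv^i=-q^{ij}v^l\pa_th_{jl}$. Therefore
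\be\label{rho}
L[\rho]=\kappa\rho,\qquad \pa_tv^i=-q^{ij}\pa_j\rho-2\rho Y_v{}^i,\qquad\text{where}\quad L:=\pa_t+v^i\pa_i .
\ee
The sign of the stretching is thus constant along the integral curves of $L$.

\result{B. Integration of the radial flow}{Let $(k,h,Y)$ be analytic data.

$i)$ The flow \eqref{flow} has a unique analytic solution near $t=0$.

$ii)$ Let $\gamma$ be a formal power series at a point of $\H$ that solves $E^{ij}=0$ with these data. Then $\gamma\circ\Phi=\tilde\gamma$ as formal series.

$iii)$ Suppose that the constraints hold and that $\rho\not\equiv0$. Then the constraints hold for all $t$. Near any point $(t,y)$ where $\rho\neq0$, the tensor $\gamma=\tilde\gamma\circ\Phi^{-1}$ defines an analytic vacuum metric, which induces $(k,h,Y)(t)$ on the graph of $f(t,\cdot)$.}

\pf $i)$ The equation for $h$ involves $h$, $\pa h$ and $Y$. The equation for $Y$ involves at most $\pa^2h$ and $\pa Y$. We adjoin $h_{lij}=\pa_lh_{ij}$ as new unknowns, evolved by the $\pa_l$ derivative of the first equation. The result is a first-order analytic system solved for the $t$ derivatives, and it preserves $h_{lij}-\pa_lh_{ij}=0$. The CK theorem gives local solutions, which patch by uniqueness. The solution is also unique as a formal series, since \eqref{flow} determines its $t$ coefficients recursively.

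$ii)$ Given $\gamma$, solve $\pa_tf=\rho$ recursively in $t$, with $\rho$ the stretching of the graph of $f$. The data \eqref{graph} on these graphs obey the first equation of \eqref{flow}, and also $\pa_tY=\rho U$. By \eqref{key}, $\rho U=\rho\mU+\frac12\mS$. They therefore solve \eqref{flow}, and so coincide with the Taylor series of the solution found in $i)$. The first relation in \eqref{graph} is then $\gamma\circ\Phi=\tilde\gamma$.

$iii)$ Where $\rho\neq0$, $\Phi$ is a local diffeomorphism and $\pa_r=\rho^{-1}\pa_t$. By \eqref{Phi} and \eqref{dgamma}, the data induced on each graph are $(k,h,Y)(t)$, and $U=\rho^{-1}\pa_tY=\mU+\mS/2\rho$. Hence $E^{ij}=0$ by \eqref{key}. Near a point of $\H$ with $\rho\neq0$, \eqref{bianchi} gives $E_{ab}=0$. The constraints $C_a$ are analytic functions of $(t,y)$ on a connected domain, and we have just shown that they vanish on an open subset. They vanish identically. Together with $E^{ij}=0$, this gives $E_{ab}=0$ wherever $\rho\neq0$. \hfill$\square$

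\section{Spin-2 Tower and Convergence}\label{sec:tower}

Before treating general data, we characterize those that come from a smooth spacetime. Let $h^{(n)}:=\pa_r^n\gamma|_{r=0}$, so that $h^{(0)}=h$ and $h^{(1)}=2Y$. Differentiating \eqref{EAB} gives
\be\label{En}
\pa_r^nE^{ij}\big|_{r=0}=\tfrac12\mA(h^{(n+2)})^{ij}+B^{(n)ij}.
\ee
The tensor $B^{(n)}$ contains at most one tangential derivative of $h^{(n+1)}$ and at most two of $h^{(0)},\dots,h^{(n)}$. We define $\mS^{(n)}$ and $\mU^{(n)}$ from $B^{(n)}$ by \eqref{Bdec} and \eqref{U}, so that $\mS^{(0)}=\mS$. Then \eqref{En} vanishes if and only if
\be\label{tower}
h^{(n+2)}=2\mU^{(n)}+h^{(n+2)}_{\la\,\ra},\qquad \rho\,h^{(n+2)}_{\la ij\ra}=\mS^{(n)}_{ij}.
\ee
Where $\rho\neq0$, these relations determine every $h^{(n)}$ from the data. In terms of the flow,
\be
\mS^{(n)}_{ij}=2\Big[\pa_t\big(\rho^{-1}\pa_t\big)^nY\Big]_{\la ij\ra}\Big|_{t=0}.
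\ee
Suppose that the data are analytic and $\rho\not\equiv0$. We say that \emph{the first $N$ spin-2 conditions hold at $y_0$} if $\mS^{(n)}/\rho$ extends analytically to a neighborhood of $y_0$ for $0\leq n<N$. In that case $h^{(0)},\dots,h^{(N+1)}$ and $\mS^{(N)}$ are analytic near $y_0$.

\result{C. Smooth developments are governed by the tower}{Let $(k,h,Y)$ be analytic data that satisfy the constraints, with $\rho\not\equiv0$, and let $y_0\in\H$. The following are equivalent.

$i)$ The data have an analytic development near $y_0$.

$ii)$ Near $y_0$, the data are induced by a smooth metric whose tensor $E_{ab}$ vanishes to infinite order at $y_0$.

$iii)$ All the spin-2 conditions hold at $y_0$.

When they hold, the radial expansion converges and the analytic development is unique.}

\pf Clearly $i)$ implies $ii)$, and it implies $iii)$ by \eqref{tower}. Each of $ii)$ and $iii)$ provides a formal power series $\gamma$ at $(0,y_0)$ that solves $E^{ij}=0$. For $ii)$ it is the Taylor series in radial gauge, and for $iii)$ it is $\sum r^nh^{(n)}/n!$. By Result B, the composite $\gamma\circ\Phi=\tilde\gamma$ converges.

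We now use a theorem of Eakin and Harris \cite{EH} (see also Gabrielov \cite{Gab}). It states that if $\Phi:(\mathbb C^d,0)\to(\mathbb C^d,0)$ is a holomorphic germ whose Jacobian determinant is not identically zero, and if $F$ is a formal series such that $F\circ\Phi$ converges, then $F$ converges. Our Jacobian is $\rho\not\equiv0$, so $\gamma$ converges. The resulting analytic metric obeys $E^{ij}=0$, and it is vacuum by \eqref{bianchi}. It is unique because \eqref{tower} fixes each $h^{(n)}$ on the dense set $\rho\neq0$. \hfill$\square$

\medskip
Nothing is assumed here about the sign of $\rho$ or the shape of its zero set. The hypothesis $\rho\not\equiv0$ is needed: a null plane with flat data lies in smooth plane waves whose profiles have arbitrary, possibly divergent, Taylor series.

\section{Development of Causal Stretched Horizons}\label{sec:dev}

The constraints do not imply the spin-2 conditions, as we will see in Section \ref{sec:ex}. We now show that a causal surface generates a spacetime even when they fail.

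\subsection{Existence and regularity}

The \emph{contact order} $m(y_0)$ is the smallest integer $m\geq0$ such that $\Lie_v^m\rho(y_0)\neq0$. For analytic data it is infinite only if $\rho$ vanishes along the whole generator through $y_0$, which we then call a \emph{null generator}. For causal data, a finite $m$ is even. Appendix \ref{app:order} shows that the flow sees the same order:
\be\label{order}
\rho(t,y_0)=c\,t^m+O(t^{m+1}),\qquad c=\tfrac1{m!}\Lie_v^m\rho(y_0)>0 .
\ee
We denote by $\Sigma$ the set of points $(t,y)$ where $\rho=0$, and we call $\F:=\Phi(\Sigma)$ the \emph{front}.

\result{D. Vacuum development}{Let $(k,h,Y)$ be analytic causal data that satisfy the constraints and have no null generator.

$i)$ There is a $C^1$ metric $g$ of the form \eqref{gauge} on a two-sided neighborhood of $\H$ that induces the data. It is analytic outside the closed, measure-zero set $\F$. Its curvature is locally integrable, and $E_{ab}=0$ holds in the sense of distributions.

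$ii)$ Any continuous metric of the form \eqref{gauge} that is analytic and vacuum outside $\F$, and that induces the data on the timelike part of $\H$, equals $g$ near $\H$.

$iii)$ Let $y_0$ be a null point of contact order $m$ at which the first $N\geq0$ spin-2 conditions hold. Near $y_0$, $g\in C^{N+1,1/(m+1)}\cap W^{N+2,p}$ for $1\leq p<1+\frac1m$, and
\be\label{puiseux}
\pa_r^{N+1}\gamma(r,y_0)=h^{(N+1)}+\mS^{(N)}\Big(\frac{(m+1)\,r}{c}\Big)^{\frac1{m+1}}+O\big(|r|^{\frac2{m+1}}\big),
\ee
where the real root is taken. The H\"older exponent is therefore exact whenever $\mS^{(N)}(y_0)\neq0$.}

\pf By \eqref{rho}, $\rho\geq0$ on a neighborhood of $t=0$. We shrink it so that it meets each line of constant $y$ in an interval. On such an interval, $\rho$ is analytic and not identically zero, by \eqref{order}. Hence $f$ is strictly increasing in $t$. The map $\Phi$ is continuous and injective, so it is a homeomorphism onto an open neighborhood of $\H$. We define
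\be
\gamma:=\tilde\gamma\circ\Phi^{-1}.
\ee
The set $\Sigma$ is a proper analytic subset, so $\F$ is closed and has measure zero. Outside $\F$, the metric is analytic and vacuum by Result B.

To cross the front we use two facts, proved in Appendix \ref{app:inverse}. Let $F(t,y)$ be analytic near $(0,y_0)$.
\begin{enumerate}\itemsep0pt
\item[(a)] $F\circ\Phi^{-1}$ belongs to $C^{0,1/(m+1)}\cap W^{1,p}$ for $1\leq p<1+\frac1m$.
\item[(b)] If $\pa_tF=\rho F'$ with $F'$ analytic, then $F\circ\Phi^{-1}$ is $C^1$. Its derivatives along $r$ and $y^i$ are $F'\circ\Phi^{-1}$ and $(\pa_iF-F'\pa_if)\circ\Phi^{-1}$.
\end{enumerate}
By \eqref{dgamma}, fact (b) applies to $\tilde\gamma$ with $F'=2Y$. Thus $g$ is $C^1$ and induces the data on all of $\H$. Applying (a) to its first derivatives gives $g\in C^{1,1/(m+1)}\cap W^{2,p}$. The distributional curvature is then an $L^p$ function, equal to the classical curvature almost everywhere. This proves $i)$.

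For $ii)$, let $\gamma'$ describe the other metric. The difference $\gamma'\circ\Phi-\tilde\gamma$ is analytic outside $\Sigma$. By part $ii)$ of Result B, it vanishes near every timelike point of $\H$. Take a neighborhood of $t=0$ made of segments of integral curves of $L$ that start at $t=0$. By \eqref{rho}, each of its points outside $\Sigma$ is joined to a timelike point of $\H$ by a curve that avoids $\Sigma$. The difference therefore vanishes outside $\Sigma$ by analytic continuation, and everywhere by continuity.

For $iii)$, we prolong the flow to the unknowns $h^{(0)},\dots,h^{(N+1)}$:
\be\label{prolong}
\begin{gathered}
\pa_th^{(0)}_{ij}=\rho h^{(1)}_{ij}+2k_{(i}\pa_{j)}\rho,\qquad \pa_th^{(n)}=\rho h^{(n+1)}\quad(1\leq n\leq N),\\
\pa_th^{(N+1)}=2\rho\,\mU^{(N)}+\mS^{(N)} .
\end{gathered}
\ee
After we adjoin the first tangential derivatives of $h^{(0)},\dots,h^{(N)}$, this is a first-order CK system, by the derivative count that follows \eqref{En}. Its initial values are analytic near $y_0$ by assumption, so it has an analytic solution near $(0,y_0)$. Near a timelike point of $\H$, the radial derivatives of $\gamma$ on the moving graphs solve the same system, by \eqref{tower}, with the same initial values. By uniqueness and analytic continuation, $h^{(0)}=h$ and $h^{(1)}=2Y$ throughout. Consequently $(\rho^{-1}\pa_t)^n\tilde\gamma=h^{(n)}$ is analytic for $1\leq n\leq N+1$.

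Outside $\Sigma$, the coordinate derivatives $\rho^{-1}\pa_t$ and $\pa_i-(\pa_if)\rho^{-1}\pa_t$ commute. So if $F$ has $j$ analytic radial derivatives, each first derivative of $F$ given in (b) has $j-1$ of them. We can therefore apply (b) $N+1$ times, and then (a). This gives the stated regularity. Finally, at $y=y_0$ we have $h^{(N+1)}(t)=h^{(N+1)}(0)+t\,\mS^{(N)}+O(t^2)$ by \eqref{prolong}, and $r=c\,t^{m+1}/(m+1)+O(t^{m+2})$ by \eqref{order}. Eliminating $t$ gives \eqref{puiseux}. \hfill$\square$

\subsection{The wave front}

We now describe the singular set. The curvature component $R_{rirj}$ equals $-U_{ij}$ plus terms built from $g$ and $\pa g$ (Appendix \ref{app:symbol}). Those terms are analytic functions of $(t,y)$, while $U=\mU+\mS/2\rho$. This gives \eqref{pole} below. The other two claims are derived in Appendix \ref{app:front}.

\result{E. The spin-2 tensor as a wave amplitude}{In the development of Result D, the front is the union of null geodesics tangent to $\H$ at its null points. They are the images of the integral curves of $L$ in $\Sigma$. Outside the front,
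\be\label{pole}
R_{rirj}\circ\Phi=-\frac{\mS_{ij}}{2\rho}+\text{an analytic function of }(t,y),
\ee
and along each of these geodesics
\be\label{transport}
\big(L+\theta+2\kappa\big)\big[\mS_{ij}\mS^{ij}\big]=0 .
\ee
Hence, if the spin-2 equation fails at a null point $y_0$, the curvature is unbounded near every point of the light ray through $y_0$.}

Equation \eqref{transport} is the intensity law of geometric optics. The singularity is not an effect of the gauge: by \eqref{order} and \eqref{pole}, the tidal tensor along the affinely parameterized null geodesic $y=y_0$ grows like $|r|^{-m/(m+1)}$. We can now interpret the spin-2 equation on a surface of mixed type. It is not needed for the spacetime to exist. Its violation at a null point is the amplitude of the curvature front that leaves that point.

\section{Examples and Sharpness}\label{sec:ex}

We take $d=4$ and $\Lambda=0$ in this section.

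\subsection{Free data}

Let $\H=I\times S^2$, with $k=\rd\sv$ and $h=q_{AB}\rd z^A\rd z^B-2\rho\,\rd\sv^2$. The constraints are \cite{FJ}
\be
\begin{aligned}
\pa_\sv\E&=-(\E+\mathcal P)\theta-\sD_A\mathcal J^A-\mathcal T^{AB}\sigma_{AB}+\bar\theta\,\pa_\sv\rho,\\
\pa_\sv\wp_A&=-\theta\wp_A-\sD_B\big(\mathcal T_A{}^B+\mathcal P\delta_A^B\big)-\bar\theta\,\sD_A\rho,\\
\pa_\sv\bar\theta&=-(\E+\kappa)\bar\theta-(\sD_A+\wp_A)\wp^A+\tfrac12\mathscr R+\rho\big(\bar\sigma_{AB}\bar\sigma^{AB}+\tfrac32\bar\theta^2\big),
\end{aligned}
\ee
where $\E=\theta+2\rho\bar\theta$, $\mathcal P=-\kappa-\frac12\E$, $\mathcal T=\sigma+2\rho\bar\sigma$, $\mathcal J_A=(2\wp_A-\sD_A)\rho$, and $\mathscr R$ is the scalar curvature of $q$. Write $q=e^\omega\hat q$, and prescribe arbitrary analytic $\hat q$, $\rho$, $\kappa$ and $\bar\sigma$. Then
\be
\pa_\sv\omega=\E-2\rho\bar\theta-\tfrac12\hat q^{AB}\pa_\sv\hat q_{AB}.
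\ee
These equations form a first-order CK system for $(\omega,\pa_A\omega,\E,\wp_A,\bar\theta)$, which can be solved near the cut $\sv=0$.

Every analytic stretching therefore occurs. By \eqref{S4}, the replacement $\bar\sigma\to\bar\sigma+\sv\chi$ shifts $\mS$ by $-2\chi$ at the null points of this cut, so every amplitude occurs there too. The choice $\rho=\sv^2$ gives a front that is a null hypersurface. The choice $\rho=\sv^2+\mu(z)$, where $\mu\geq0$ has isolated zeros, gives a front made of isolated light rays.

\subsection{Plane waves}

Fix integers $m\geq1$ and $j\geq0$, and let $a_\pm(w)$ and $b_\pm(w)$ be the analytic solutions of
\be
\frac{\rd a_\pm}{\rd w}=-(m+1)w^mb_\pm,\qquad \frac{\rd b_\pm}{\rd w}=\pm w^ja_\pm,\qquad a_\pm(0)=1,\quad b_\pm(0)=0 .
\ee
In terms of $u=-w^{m+1}$ we have $\pa_ua_\pm=b_\pm$ and $\pa_u^2a_\pm=\mp w^{j-m}a_\pm/(m+1)$. The plane wave
\be
g=2\rd u\,\rd\sv+a_+^2\rd x_1^2+a_-^2\rd x_2^2
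\ee
is thus Ricci flat for $w\neq0$. Put $u=r-\sv^{m+1}$, so that $w=\sv$ on $r=0$. The data on $r=0$ are analytic, with
\be
\rho=(m+1)\sv^m,\qquad Y=a_+b_+\rd x_1^2+a_-b_-\rd x_2^2 ,
\ee
and they satisfy the constraints by continuity. The flow is $w=\sv-t$ and $f=\sv^{m+1}-(\sv-t)^{m+1}$.

For even $m$ and $j=0$, the curvature is proportional to $|u|^{-m/(m+1)}$. It is not in $L^{1+1/m}$, so both exponents of Result D are optimal. For even $m$ and $j=N(m+1)$, the derivative $\pa_u^nw^{j-m}$ is a nonzero multiple of $w^{(N-n)(m+1)-m}$. The first $N$ spin-2 conditions then hold and $\mS^{(N)}\neq0$ at $\sv=0$. No finite part of the tower can replace condition $iii)$ of Result C.

\subsection{The hypotheses on the stretching}

\paragraph{Causality:} Take $m$ odd and $j=0$ above, so that $\rho$ changes sign. The map $\Phi$ folds, and it covers $u<0$ twice. The two sheets carry different metrics, since $b_\pm(w)\neq b_\pm(-w)$ for small $w\neq0$. The analytic development is two-valued.

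\paragraph{Null generators:} Take free data with $\rho=\mu(z)\geq0$, $\mu\not\equiv0$, and with $\mS(y_0)\neq0$ at a zero of $\mu$. By Appendix \ref{app:order}, $f(t,y_0)=0$ for all small $t$. All the graphs pass through the same point $(0,y_0)$, and along the graph with label $t$ the derivative $\pa_r\gamma$ tends to $2Y(t,y_0)$. This limit depends on $t$, because $\pa_tY=\frac12\mS$ there. The development of the timelike part therefore has no $C^1$ extension to $y_0$ in radial gauge.

\section{Conclusions}

We have turned the radial evolution of \cite{FJ} into a reconstruction of spacetime. The spin-2 equation is the condition for radial translations to be Hamiltonian, and the translation by the stretching can be integrated through null points. For an analytic causal surface without null generators, the constraints alone guarantee a unique vacuum development. The spin-2 tower measures its regularity, and the first member of the tower is the amplitude of the emitted front.

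We leave the following questions open.

$i)$ \emph{Non-analytic data}: The Cauchy problem on a timelike surface is ill-posed for smooth data, so some analyticity is natural. Our assumption, however, excludes a horizon that is null on an open region and timelike elsewhere. Data that are smooth along the generators and analytic on the cuts would include this case.

$ii)$ \emph{Null generators}: Result C decides when such surfaces have a smooth development. When the tower fails, we have shown that a $C^1$ development need not exist, and we do not know whether a weaker one does.

$iii)$ \emph{Higher-spin charges}: The tensors $\mS^{(n)}$ all have spin 2 and differ by their radial order. Their relation to the higher-spin recursion relations of \cite{RZ} remains to be understood.

\appendix
\section{Einstein Tensor and Hamilton's Equations}

\subsection{Second radial derivatives}\label{app:symbol}

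In coordinates,
\be
R_{abcd}=\tfrac12\big(\pa_b\pa_cg_{ad}+\pa_a\pa_dg_{bc}-\pa_a\pa_cg_{bd}-\pa_b\pa_dg_{ac}\big)+\text{terms in }(g,\pa g).
\ee
In radial gauge this gives $R_{rirj}=-U_{ij}$ plus terms in $(g,\pa g)$. Extend $U$ by $U_{ra}=0$, so that $\pa_r^2g_{ab}=2U_{ab}$, and let $\simeq$ denote equality of the terms that contain $U$. Using $n^aU_{ab}=U_{vb}$, $n^an_a=2\rho$ and $g^{ab}U_{ab}=\tr U$, we find
\be
R_{ab}\simeq2n_{(a}U_{b)v}-2\rho U_{ab}-n_an_b\tr U,\qquad g^{ab}R_{ab}\simeq2U_{vv}-4\rho\,\tr U,
\ee
and therefore
\be
E_{ab}\simeq2n_{(a}U_{b)v}-2\rho U_{ab}-n_an_b\tr U-g_{ab}\big(U_{vv}-2\rho\,\tr U\big).
\ee
The contraction with $n^b$ vanishes, so the constraints depend only on the data. Raising both indices with $g^{ij}=q^{ij}$ and $n^i=v^i$, and using $q^{il}q^{jp}U_{lp}=U^{\la ij\ra}+\frac{\tr U}{d-2}q^{ij}$, gives \eqref{A}.

\subsection{Derivation of the Hamiltonian identity}\label{app:ham}

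We use the off-shell identity of the covariant phase space \cite{LW,IW}. The Einstein--Hilbert Lagrangian obeys $\delta\bm L=-\frac12E^{ab}\delta g_{ab}\,\bm\epsilon+\rd\bm\Theta$, and its Noether current is
\be
\bm J_\xi=\bm\Theta(\Lie_\xi g)-\iota_\xi\bm L=\xi^bE_b{}^a\iota_a\bm\epsilon+\rd\bm q_\xi .
\ee
Varying $\bm J_\xi$ at fixed $\xi$ and using Cartan's formula gives
\be
\delta\bm\Theta(\Lie_\xi g)-\Lie_\xi\bm\Theta(\delta g)=\delta\bm J_\xi-\tfrac12E^{ab}\delta g_{ab}\,\iota_\xi\bm\epsilon-\rd\,\iota_\xi\bm\Theta .
\ee
We take $\xi=Rk$ and variations that preserve \eqref{gauge} with $\delta k_i=0$, and we integrate over $\H$. Exact terms drop out, and $\iota_a\bm\epsilon$ pulls back to $-n_a\volH$. With \eqref{deltaR} and \eqref{EAB} we obtain
\be\label{hamU}
\Omega\big(\delta,(\delta_Rh,RU)\big)=\delta H_R+\frac12\int_\H R\,\big[\mA(U)+B\big]^{ij}\delta h_{ij}\,\volH .
\ee
This holds for every $U$, since $\gamma=h+2rY+r^2U$ realizes it. Choose $R=1$ on the support of $\delta$ and subtract the cases $U=\dot Y$ and $U=0$. This gives
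\be
\Omega\big(\delta,(0,\dot Y)\big)=\frac12\int_\H\mA(\dot Y)^{ij}\delta h_{ij}\,\volH .
\ee
Adding \eqref{hamU} for a general $R$ with $U=0$, and using $B=\mS-\mA(\mU)$, gives \eqref{ham}.

\section{The Flow Map}

Throughout this appendix the data are analytic and causal, so that $\rho\geq0$ near $t=0$.

\subsection{Contact order}\label{app:order}

Let $y(s)$ be the generator of the initial surface with $y(0)=y_0$, and set $\varrho(t,s):=\rho(t,y(s))$. The first equation of \eqref{rho} gives
\be\label{varrho}
(\pa_t+\pa_s)\varrho=\kappa\rho+\big(v^i(0,y(s))-v^i(t,y(s))\big)\pa_i\rho .
\ee
Suppose that $\varrho$ vanishes to a finite total order $M$ at the origin, and let $\lambda=|t|+|s|$. A nonnegative $C^2$ function obeys Glaeser's inequality $|\pa\rho|^2\leq C\rho$ locally \cite{Glaeser}. Hence $\pa_i\rho=O(\lambda^{M/2})$ at the points $(t,y(s))$. Integrating the second equation of \eqref{rho} shows that the difference of vectors in \eqref{varrho} is $O(\lambda^{M/2+1})$. The right-hand side of \eqref{varrho} is therefore $O(\lambda^M)$.

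It follows that the leading homogeneous part of $\varrho$ is annihilated by $\pa_t+\pa_s$, so it equals $c\,(s-t)^M$ with $c\neq0$. Setting $t=0$ identifies $M$ with $m(y_0)$ and $c$ with the constant in \eqref{order}. Positivity makes $M$ even and $c>0$. Setting $s=0$ gives \eqref{order}.

If $m(y_0)$ is finite, then so is $M\leq m(y_0)$, and this argument applies. If $m(y_0)$ is infinite, the argument rules out a finite $M$. In that case $\varrho\equiv0$, and $\rho(t,y_0)=0$ for all small $t$.

\subsection{Regularity of the inverse}\label{app:inverse}

Let $y_0$ be a null point of finite contact order $m$. By \eqref{order} and the Weierstrass preparation theorem, on a small box around $(0,y_0)$ the function $\rho$ is bounded above and below by positive multiples of $\prod_{j=1}^m|t-t_j(y)|$, with complex roots $t_j(y)$. This gives two estimates, uniform in $y$:
\be\label{est}
\int_I\rho\,\rd t\geq c_1|I|^{m+1}\quad\text{for every interval }I,\qquad \int\rho^{-\beta}\rd t\leq C_\beta\quad\text{for }0<\beta<\tfrac1m .
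\ee
The first holds because every factor exceeds $|I|/4m$ on at least half of $I$. The second follows from H\"older's inequality, since $|t-t_j|^{-m\beta}$ is integrable.

\paragraph{H\"older continuity:} Let $(t,y)$ and $(t',y')$ have images $(r,y)$ and $(r',y')$. Then
\be
c_1|t'-t|^{m+1}\leq|f(t',y')-f(t,y')|\leq|r'-r|+C|y'-y| .
\ee
So $\Phi^{-1}$, and with it $F\circ\Phi^{-1}$, is H\"older continuous with exponent $1/(m+1)$.

\paragraph{Sobolev regularity:} It suffices to take $1<p<1+\frac1m$. For $\varepsilon>0$, the map $\Phi_\varepsilon=(f+\varepsilon t,y)$ is a diffeomorphism of the box, whose image contains that of $\Phi$. Its Jacobian is $\rho+\varepsilon$, and the gradient of $F\circ\Phi_\varepsilon^{-1}$ is bounded by $C/(\rho+\varepsilon)$. Hence
\be
\int\big|\pa(F\circ\Phi_\varepsilon^{-1})\big|^p\,\rd r\,\rd y\leq C\int(\rho+\varepsilon)^{1-p}\,\rd t\,\rd y\leq C\int\rho^{1-p}\,\rd t\,\rd y,
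\ee
which is finite by \eqref{est}. Since $f$ is strictly increasing in $t$, the functions $F\circ\Phi_\varepsilon^{-1}$ converge pointwise and boundedly to $F\circ\Phi^{-1}$. Weak compactness gives $F\circ\Phi^{-1}\in W^{1,p}$. This completes the proof of (a).

\paragraph{Differentiability:} Let $\pa_tF=\rho F'$, and let $(r',y')\to(r,y)$, so that $t'\to t$. Because $\rho\geq0$,
\be
F(t',y')-F(t,y')=\int_t^{t'}\rho F'\,\rd t=\big(F'(t,y)+o(1)\big)\big(f(t',y')-f(t,y')\big).
\ee
The last factor equals $r'-r-(y'-y)^i\pa_if+O(|y'-y|^2)$. Adding $F(t,y')-F(t,y)=(y'-y)^i\pa_iF+O(|y'-y|^2)$ shows that $F\circ\Phi^{-1}$ is differentiable, with the continuous derivatives stated in (b).

\section{Propagation along the Front}\label{app:front}

By \eqref{rho}, the set $\Sigma$ is the union of the integral curves of $L$ that start at the null points of $\H$. Fix a point of $\Sigma$. The flow is autonomous, and \eqref{graph} lets us use any leaf as $r=0$. We may therefore take this point to be $(0,y_0)$. Since $\rho\geq0$, we have $\rho=0$ and $\pa_i\rho=0$ there.

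\subsection{The rays are null geodesics}

Let $x(s)$ be the image under $\Phi$ of the integral curve, and let $n=\rd r-\pa_if\,\rd y^i$ be the normal of the leaf through $x(s)$. In the coordinates $(r,y)$,
\be
\dot x=v^i\pa_i+(v[f]+\rho)\pa_r,\qquad n^a\pa_a=v^i\pa_i+(v[f]+2\rho)\pa_r .
\ee
On $\Sigma$ these vectors coincide and are null. At $(0,y_0)$ we have $\dot n_r=0$ and $\dot n_i=-\pa_i\rho$. Since $g$ is $C^1$, we also have $\pa_ig^{rr}=2\pa_i\rho$ and $\pa_rg^{rr}=-2Y_{vv}=2\kappa$. Therefore
\be
\nabla_{\dot x}n_a=\dot n_a+\tfrac12\pa_ag^{bc}\,n_bn_c=\kappa\,n_a .
\ee
The curve is a null geodesic with inaffinity $\kappa$, and it is tangent to $v$ where it meets the initial surface.

\subsection{The transport law}

The derivative $\pa_t\mS$ is the linearization of $\mS$ along the flow vector. We split this vector into
\be
\mathcal X_1=\big(2\rho Y+2k_{(i}\pa_{j)}\rho,\ \rho\,\mU\big),\qquad \mathcal X_2=\big(0,\ \tfrac12\mS\big),
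\ee
and use the off-shell relation $\mS_{ij}=E_{\la ij\ra}+2\rho U_{\la ij\ra}$. We work with the auxiliary analytic metric $\gamma=h+2rY+r^2\mU$, which need not be vacuum.

The vector $\mathcal X_1$ is the first variation of the data on the graphs $r=s\rho(y)$. All these graphs pass through $(0,y_0)$ with the same null tangent plane. At that point $E_{\la ij\ra}$ is independent of $s$ and the stretching stays zero. So $\mathcal X_1$ does not change $\mS(y_0)$.

The vector $\mathcal X_2$ is the perturbation $\delta g_{ab}=r\,\mS_{ab}$, where $\mS_{ra}=0$. It leaves $h$ and $U$ unchanged, so $\delta\mS_{ij}=\delta R_{\la ij\ra}$. On $\H$ we have $n^a\mS_{ab}=0$, $g^{ab}\mS_{ab}=0$, and
\be
\nabla_c\nabla_a\delta g_{bd}=(\nabla_cn_a)\mS_{bd}+n_a\nabla_c\mS_{bd}+n_c\nabla_a\mS_{bd}.
\ee
We insert this in
\be
2\delta R_{ab}=\nabla^c\nabla_a\delta g_{bc}+\nabla^c\nabla_b\delta g_{ac}-\Box\,\delta g_{ab}-\nabla_a\nabla_b(g^{cd}\delta g_{cd})
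\ee
and contract with two horizontal vectors, which annihilate $n_a$ and $n_b$. The first two terms become tangential derivatives of $n^c\mS_{bc}$, and vanish. The last term vanishes because $\mS$ is trace-free. What remains is
\be
\delta R_{ab}=-\big(\nabla_n+\tfrac12\nabla_cn^c\big)\mS_{ab}\qquad\text{on horizontal vectors}.
\ee
From $n^a=v^a+2\rho k^a$ we get $\nabla_cn^c=\theta+2\kappa+2\rho\bar\theta$. At $y_0$ we have $n^a=v^a$, $\rho=0$ and $\pa_th=0$. Contracting with $2\mS^{ab}$ gives
\be
\pa_t(\mS_{ij}\mS^{ij})=-v[\mS_{ij}\mS^{ij}]-(\theta+2\kappa)\,\mS_{ij}\mS^{ij},
\ee
which is \eqref{transport}. This is a linear homogeneous equation along the ray, so $\mS$ vanishes either everywhere on it or nowhere.

\end{document}
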